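\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\cc}{\mathsf c}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{\underline{Step #1:} #2.}\ }
\newcommand{\ad}[1]{\par\smallskip\noindent\underline{To (#1):}\ }
\allowdisplaybreaks

\title{Boundary controllability of phase field damage processes\\ in two- and three-dimensional viscoelastic media}
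\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which damage can be produced by forces acting on an arbitrary open part of the boundary of a Kelvin--Voigt solid. Damage follows the irreversible phase field law of Fr\'emond and Nedjar, without higher-order regularization. We first show that a prescribed growing crack can be reproduced with arbitrarily little additional damage if and only if, at every time, each of its components touches the control region. We then prove approximate controllability in three dimensions: from a stable state of rest, every profile between zero and the initial one can be approached in $L^2$, in any time. In two dimensions this is false. The controls are obtained from a unique continuation theorem for the Kelvin--Voigt system whose stiffness is only bounded and measurable.
\end{abstract}

\noindent{\it Keywords:} damage, phase field fracture, viscoelasticity, approximate controllability, Runge approximation, Carleman estimates.

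\section{Introduction}
Phase field models describe the state of a degrading solid by a scalar $\chi$, which equals $1$ in sound material, equals $0$ in broken material and can only decrease in time. Since no crack path is fixed in advance, they are a natural setting for the control of failure. \textsc{Farshbaf-Shaker} and \textsc{Heinemann} \cite{FH15} proposed to steer $\chi$ by boundary forces, in order to stop damage, to divert it to parts that can be spared, or to cut a workpiece on purpose. They proved that some admissible control brings $\chi$ as close as possible to a given target. Their result does not say how close this is, and it leaves two basic questions open:
\begin{itemize}
\item[--] Which cracks can be cut by boundary forces without harming the rest of the body?
\item[--] Which damage profiles can be approached at a given time?
\end{itemize}
The control acts on $\chi$ only through the square of the strain. This strain has to cross the material between the boundary and the target, and any harm done on the way is permanent.

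We study these questions for the following problem: \textit{given a body $\Omega\subset\R^n$ with boundary $\Gamma$ and outer normal $\nu$, and a traction $b$ that vanishes outside $\Gamma_c\subset\Gamma$, find $(u,\chi)$ with}
\begin{subequations}\label{sys}
\begin{align}
&u_{tt}-\di\sigma=\ell,\qquad \sigma=\cc(\chi)\CC\e(u)+\DD\e(u_t)&&\text{in }Q:=\Omega\times(0,T),\label{mom}\\
&\chi_t-\Delta\chi+\xi+\cc'(\chi)W+f'(\chi)=0,\quad \xi\in\partial I_{(-\infty,0]}(\chi_t)&&\text{in }Q,\label{dam}\\
&\sigma\nu=b,\qquad \nabla\chi\cdot\nu=0&&\text{on }\Gamma\times(0,T),\\
&u(0)=u^0,\quad u_t(0)=v^0,\quad\chi(0)=\chi^0&&\text{in }\Omega.
\end{align}
\end{subequations}
Here $\e(u)$ is the symmetric gradient of the displacement and $W=\frac12\CC\e(u):\e(u)$. The inclusion means $\chi_t\le0$, $\xi\ge0$ and $\xi\chi_t=0$. The model goes back to \cite{FN96}. As in the control problem of \cite{FH15}, the viscosity $\DD$ is constant, and we take it isotropic. We omit the term $-\Delta\chi_t$ by which \eqref{dam} is regularized in \cite{FH15}; see Remark \ref{rem:reg}.

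Our main results are the following.
\begin{itemize}
\item[--] Every increasing family of cracks $K=(K_t)$ has a least damaged evolution $\chi^K$ that vanishes on it. Theorem \ref{thm:track} shows, for $n=2,3$ and a body initially at rest, that $\chi^K$ can be tracked by boundary forces \emph{if and only if} every component of every $K_t$ meets $\ol\Gamma_c$. The approximation is uniform on compact sets where $\chi^K$ is continuous. No regularity of the cracks is required.
\item[--] For $n=3$, every nonnegative profile below a reachable one can be approached in $L^2(\Omega)$ at time $T$ (Theorem \ref{thm:3d}). From a stable state of rest, the closure of the reachable set is therefore $\{0\le\chi_T\le\chi^0\}$, however small $T$ and $\Gamma_c$ are.
\item[--] For $n=2$, every limit of reachable profiles is of class $H^1_{\rm loc}$ wherever it is bounded away from zero (Theorem \ref{thm:2d}). Approximate controllability thus holds in space and fails in the plane.
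\end{itemize}
The dimension enters through capacity. In space the interior can be reached along thin broken channels which the damage field does not feel. In the plane every such channel is a crack.

The controls are large, and we have no modulus of continuity for $\cc(\chi)$ that is independent of them. We therefore need unique continuation for \eqref{mom} with a measurable coefficient in a term of second order. Theorem \ref{thm:ucp} provides it. The elastic stress is a time integral of the strain rate, and in a Carleman estimate this integration gains exactly the power of the large parameter that the Lam\'e operator loses.

The closest earlier works, and the ideas that we borrow, are these.
\begin{itemize}
\item[--] Existence of optimal controls and optimality conditions for regularized damage and fracture models are due to \cite{FH15,FH18,NWW17,NWW19}. For a given sharp crack, the energy release rate is optimized in \cite{HMO08,KLS12}. Reachable states of a one-dimensional debonding model are characterized in \cite{DS25}. We know of no earlier controllability theorem for a phase field model of damage.
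\item[--] For systems like \eqref{sys} with damage-dependent viscosity, local solutions are constructed in \cite{BSS05}; global weak solutions and weak-strong uniqueness are obtained in \cite{LRR24}. Existence and comparison for the unidirectional heat equation are proved in \cite{AK19}. We include short proofs of the versions needed here.
\item[--] Carleman estimates for Kelvin--Voigt equations with regular coefficients appear in \cite{CRZ14,IY18}. A second large parameter is used for coupled systems in \cite{EI00}.
\item[--] The duality between unique continuation and Runge approximation is due to Lax \cite{Lax56} and Malgrange; see \cite{EGP19} for parabolic equations. Fields that are large in one region and small in another are known as localized potentials \cite{Geb08,EP23} and are used in active cloaking \cite{GMO09}. The passage from linear to nonlinear controllability by a fixed point follows \cite{FPZ95}, with the selection argument of \cite{Bro68}. Theorem \ref{thm:3d} uses the critical holes of Cioranescu and Murat \cite{CM97}, and Theorem \ref{thm:2d} uses the sawtooth regions of harmonic analysis \cite{Ste70}.
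\end{itemize}
\textbf{Structure of the paper}\\
Section \ref{sec:state} treats well-posedness, estimates that do not depend on the control, and unique continuation. In Subsection \ref{sec:local} we construct controls that break a prescribed region and leave the remainder almost undisturbed. The three main results follow in Subsections \ref{sec:track}--\ref{sec:2d}.

\section{Analysis of the state system}\label{sec:state}
\subsection{Assumptions and notation}
The following assumptions are in force throughout.
\begin{enumerate}
\item[\textbf{(A1)}] $\Omega\subset\R^n$, $n\in\{2,3\}$, is a bounded connected $C^\infty$-domain, and $\Gamma_c\subset\Gamma$ is nonempty and relatively open.
\item[\textbf{(A2)}] $\CC$ is symmetric and positive definite on $\R^{n\times n}_{\rm sym}$. The function $\cc\in C^{1,1}([0,1])$ is nonnegative and convex, with $\cc'(0)=0<\cc'(s)$ for $s>0$.
\item[\textbf{(A3)}] $\DD e=2\mu e+\lambda(\operatorname{tr}e)I$ with $\mu>0$ and $2\mu+n\lambda>0$.
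\item[\textbf{(A4)}] $f\in C^{1,1}([0,1])$ and $f'(0)\le0$.
\item[\textbf{(A5)}] $u^0,v^0\in H^2(\Omega;\R^n)$, $\ell\in L^2(Q;\R^n)$, and $\chi^0\in H^2_N:=\{v\in H^2(\Omega):\nabla v\cdot\nu=0\}$ satisfies $0<\chi^0\le1$ on $\ol\Omega$.
\end{enumerate}
This covers the Ambrosio--Tortorelli choices $\cc(s)=c_0+s^2$, $c_0\ge0$, and $f(s)=1-s$ or $f(s)=\frac12(1-s)^2$. We extend $\cc'$ and $f'$ continuously by constants outside $[0,1]$, let $L$ be a Lipschitz constant of both, and write $F(s):=f'(s)+\cc'(s)W$. Then $s\mapsto F(s)+Ls$ is nondecreasing, and $F(s)\le L(1+W)s$ for $s\ge0$.

With $V_p:=W^{1,p}(\Omega;\R^n)$ and $V_p^-:=(V_{p'})^*$, we set
\begin{gather*}
\mc U_p:=H^1(0,T;V_p)\cap H^2(0,T;V_p^-),\qquad \mc B:=L^2(0,T;L^4(\Gamma_c;\R^n)),\\
\mc X:=L^\infty(0,T;H_N^2)\cap W^{1,\infty}(0,T;L^2(\Omega))\subset C(\ol Q).
\end{gather*}
Let $A:H^1(\Omega)\to H^1(\Omega)^*$ be $-\Delta$ with Neumann conditions. The resolvents $J_k:=(1+A/k)^{-1}$ are order preserving contractions of $L^2(\Omega)$, and $A_k:=AJ_k=k(1-J_k)$. A differential inequality involving $A$ holds \emph{on a set} if it holds for all nonnegative test functions in $L^2(0,T;H^1(\Omega))$ that vanish a.e.\ outside that set.

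We put $\mc P:=\{h\in H^1(\Omega):(1+A)h\ge0\}$. Its elements are nonnegative. If $0\le\rho\in L^2(\Omega)$, then $h=(1+A)^{-1}\rho$ belongs to $\mc P$ and
\begin{equation}\label{pot}
\|h\|_{L^1}=\|\rho\|_{L^1},\qquad \|h\|_{L^\infty}\le C\|\rho\|_{L^2}.
\end{equation}
Neighbourhoods are taken relative to $\ol\Omega$ or $\ol Q$, and $E^d:=\{x\in\ol\Omega:\dist(x,E)\le d\}$.

\subsection{Notion of solution and well-posedness}
\begin{definition}
A \emph{state} for $b\in\mc B$ is a pair $(u,\chi)\in\mc U_6\times\mc X$ with $0\le\chi\le1$ that takes the initial values, satisfies \eqref{dam} a.e., and solves
\begin{equation}\label{lin}
\langle u_{tt},\phi\rangle+\int_\Omega\big(a\,\CC\e(u)+\DD\e(u_t)\big):\e(\phi)=\langle G,\phi\rangle\qquad(\phi\in V_2)
\end{equation}
for a.e.\ $t$, with $a=\cc(\chi)$ and $\langle G,\phi\rangle=\int_\Omega\ell\cdot\phi+\int_{\Gamma_c}b\cdot\phi$.
\end{definition}
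This $G$ belongs to $L^2(0,T;V_6^-)$ by the Sobolev and trace theorems. In \eqref{lin}, $a$ will always be a measurable function with $|a|\le\max\cc$.

We quote maximal regularity for the Lam\'e operator: if $1<p<\infty$ and $G\in L^2(0,T;V_p^-)$, then the problem $\langle v_t,\phi\rangle+\int_\Omega\DD\e(v):\e(\phi)=\langle G,\phi\rangle$, $v(0)=0$, has a unique solution in $L^2(0,T;V_p)\cap H^1(0,T;V_p^-)$. Indeed, the traction problem is parameter-elliptic by Korn's inequality. After a shift, its $L^p$-realization has a bounded $H^\infty$-calculus of angle less than $\pi/2$ \cite{DDHPV04}. Its square root is an isomorphism $V_p\to L^p$ \cite{See72} and, by duality, $L^p\to V_p^-$. Hence the Dore--Venni theorem \cite{DV87} applies in $V_p^-$.

For the velocity, the term containing $a$ in \eqref{lin} is a bounded Volterra operator. Successive approximation therefore gives, for $p\in\{2,3,6\}$, a unique solution $u\in\mc U_p$ of \eqref{lin}, and
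\begin{equation}\label{maxreg}
\|u\|_{H^1(0,t;V_p)}\le C\big(\|u(0)\|_{V_p}+\|u_t(0)\|_{V_p}+\|G\|_{L^2(0,t;V_p^-)}\big)
\end{equation}
with $C$ independent of $a$ and $t$. By \eqref{maxreg} and dominated convergence, $u\in H^1(0,T;V_p)$ depends continuously on $a\in L^2(Q)$.

If $u\in\mc U_2$ solves \eqref{lin} with stress $\sigma$ and $\eta\in C^\infty(\ol\Omega)$, then $\eta u$ solves \eqref{lin} with right-hand side
\begin{equation}\label{cut}
\langle G,\eta\phi\rangle-\int_\Omega\sigma\nabla\eta\cdot\phi+\int_\Omega\big(a\,\CC(u\odot\nabla\eta)+\DD(u_t\odot\nabla\eta)\big):\e(\phi),
\end{equation}
where $\odot$ is the symmetric tensor product. Since $H^1\subset L^6$ and $L^2\subset V_6^-$, it follows that
\begin{equation}\label{loc}
\begin{split}
\|\eta u\|_{H^1(0,t;V_6)}\le C_\eta\big(&\|u(0)\|_{V_6}+\|u_t(0)\|_{V_6}+\|\eta G\|_{L^2(0,t;V_6^-)}\\
&+\||u_t|+|\nabla u_t|\|_{L^2(\supp\eta\times(0,t))}\big).
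\end{split}
\end{equation}
We shall also use $\|\sup_{s\le t}|\e(u)|\|_{L^6(\Omega)}\le C\|u\|_{H^1(0,t;V_6)}+C\|u(0)\|_{V_6}$.

\begin{lemma}\label{lem:dam}
For given $0\le W\in H^1(0,T;L^3(\Omega))$, equation \eqref{dam} has a unique solution $\chi\in\mc X$ with $\chi(0)=\chi^0$. With $\xi^0:=|A\chi^0+F(\chi^0)|_{t=0}\in L^2(\Omega)$ we have
\begin{equation}\label{xi}
\xi(t)\le\xi^0+L\int_0^t|W_t|\,ds\quad\text{a.e.}
\end{equation}
Moreover, for $W_1,W_2$ in a bounded set,
\begin{equation}\label{stab}
\|\chi_1(t)-\chi_2(t)\|_{H^1}^2\le C\int_0^t\|W_1-W_2\|_{L^2}^2\,ds.
\end{equation}
\end{lemma}
\begin{proof}
Let $F_k$ be $F$ with $\min\{W,k\}$ in place of $W$. Solve the Lipschitz differential equation $\partial_t\chi_k=-R_k^+$, $R_k:=A_k\chi_k+F_k(\chi_k)$, $\chi_k(0)=\chi^0$ in $L^2(\Omega)$. For some function $\alpha\ge-L$,
\[
\partial_tR_k=-A_kR_k^+-\alpha R_k^++\cc'(\chi_k)\,\partial_t\min\{W,k\}.
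\]
Testing with $R_k^+$ bounds $R_k^+$ in $L^\infty(0,T;L^2)$. Where $R_k<0$ we have $-A_kR_k^+=kJ_kR_k^+\ge0$, so that $R_k^-(t)\le|R_k(0)|+L\int_0^t|W_t|$. Thus $J_k\chi_k$ is bounded in $\mc X$. Along a subsequence, $J_k\chi_k\to\chi$ in $C([0,T];H^1)$, $\chi_k\to\chi$ in $C([0,T];L^2)$, and $R_k\rightharpoonup R:=A\chi+F(\chi)$ in $L^2(Q)$. Because $(A_kv,v)=\|\nabla J_kv\|^2_{L^2}+k^{-1}\|A_kv\|^2_{L^2}$, we get $\int_QR_k\partial_t\chi_k\to\int_QR\chi_t$. Minty's lemma gives $\chi_t=-R^+$. This is \eqref{dam} with $\xi=R^-$, the weak limit of $R_k^-$, and \eqref{xi} follows.

For \eqref{stab} and uniqueness, test the difference of two equations with $(\chi_1-\chi_2)_t$, drop the monotone term, and apply Gronwall's lemma with
$\|F_1(\chi_1)-F_2(\chi_2)\|_{L^2}\le C(1+\|W_1\|_{L^3})\|\chi_1-\chi_2\|_{L^6}+L\|W_1-W_2\|_{L^2}$,
where $F_i$ now corresponds to $W_i$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
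Let $\chi$ be as in Lemma \ref{lem:dam}, $h\in\mc P$ and $0\le t_0<t_1\le T$. Let $\psi\in H^1(\Omega\times(t_0,t_1))$ satisfy $\psi\le1$, $\psi_t\le0$, $\psi(t_0)\le\chi(t_0)$ and
\[
\psi_t+A\psi+F(\psi)\le(1+A)h\quad\text{on }\{\psi>\chi+h\}.
\]
Then $\psi\le\chi+e^{(L+1)T}h$. In particular $\chi\ge0$.
\end{lemma}
\begin{proof}
The function $w:=\psi-e^{(L+1)t}h-\chi$ satisfies $w_t+Aw\le\xi+Lw$ on $\{w>0\}$, and $w_t\le0$ where $\xi>0$. Testing with $\phi\min\{kw^+,1\}$ and letting $k\to\infty$ gives Kato's inequality $(w^+)_t+Aw^+\le\xi+Lw^+$ on the whole cylinder. So $y:=w^+-L\int_{t_0}^t\|w^+\|_{L^\infty}ds$ satisfies $y_t+Ay\le\xi$ and $y(t_0)=0$, and again $y_t\le0$ where $\xi>0$.

Applying $J_k$ gives $y_t+A_ky\le\xi+r_k$, where $r_k:=(1-J_k)(y_t-\xi)\to0$ in $L^2$. Hence $y_t\le(r_k-A_ky)^+$ a.e. Let $z_t=(r_k-A_kz)^+$, $z(t_0)=0$. On $\{y>z\}$ we have $(y-z)_t\le kJ_k(y-z)^+$, so $y\le z$ by Gronwall's lemma. Integrating $z_t^2=(r_k-A_kz)z_t$ shows $\|z_t\|_{L^2}\le\|r_k\|_{L^2}\to0$. Thus $y\le0$, and Gronwall's lemma yields $w^+=0$. For the last claim take $\psi=h=0$.
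\end{proof}

\begin{theorem}\label{thm:wp}
Every $b\in\mc B$ has a unique state. Its restriction to $[0,t]$ depends only on $b|_{(0,t)}$, and $b\mapsto\chi$ is continuous from $\mc B$ to $C([0,T];H^1(\Omega))$.
\end{theorem}
\begin{proof}
Given $\tilde\chi\in C([0,T];H^1)$ with values in $[0,1]$, solve \eqref{lin} with $a=\cc(\tilde\chi)$ and then \eqref{dam}. We have $0\le\chi\le1$, and $u$ is bounded in $H^1(0,T;V_6)$ independently of $\tilde\chi$. For two inputs, \eqref{maxreg} with $p=3$ gives
\[
\|W_1(t)-W_2(t)\|_{L^2}^2\le C\|u_1(t)-u_2(t)\|_{V_3}^2\le C\int_0^t\big(\|\tilde\chi_1-\tilde\chi_2\|_{L^6}^2+\|b_1-b_2\|_{L^4}^2\big)ds.
\]
By \eqref{stab}, an iterate of $\tilde\chi\mapsto\chi$ is a contraction. The other claims follow from Gronwall's lemma.
\end{proof}

\subsection{Estimates independent of the control}
In this subsection no constant depends on $b$. For a state we introduce
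\[
g:=\chi\,\cc'(\chi)W,\qquad S(t):=\int_0^t\sigma\,ds,\qquad \mc E:=\tfrac12\DD^{-1}S:S+\tfrac12|S-\DD\e(u)|^2 .
\]
Then $|\e(u)|^2+|S|^2\le C\mc E$ and $(S-\DD\e(u))_t=\cc(\chi)\CC\e(u)$. Since $\chi$ decreases in time, for $\theta>0$ we have
\begin{equation}\label{Eg}
\mc E\le C_\theta(g+g^*)\quad\text{on }\{\chi\ge\theta\},\qquad\text{where } g^*:=|\e(u^0)|^2+\int_0^Tg\,dt.
\end{equation}

\begin{lemma}[A priori estimates]\label{lem:apriori}
Let $\zeta:\ol\Omega\to[0,1]$ be Lipschitz. For $s<t$,
\begin{equation}\label{est1}
\int_s^t\!\!\int_\Omega\zeta^2\big(|\nabla\chi|^2+g\big)\le C\int_\Omega\big(\zeta^2+(t-s)|\nabla\zeta|^2\big).
\end{equation}
If $\zeta=0$ on $\Gamma_c$, then also
\begin{align}
\frac d{dt}\int_\Omega\zeta^2\mc E+\frac12\int_\Omega\zeta^2|u_t|^2&\le C+C\int_\Omega(\zeta^2+|\nabla\zeta|^2)\mc E,\label{est2}\\
\int_0^t\!\!\int_\Omega\zeta^2|\e(u_t)|^2&\le C+C\int_0^t\!\!\int_\Omega\big(\zeta^2\mc E+(\zeta^2+|\nabla\zeta|^2)|u_t|^2\big).\label{est3}
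\end{align}
\end{lemma}
\begin{proof}
For \eqref{est1}, test \eqref{dam} with $\zeta^2\chi$ and use $\xi\chi\ge0$. For \eqref{est3}, test \eqref{mom} with $\zeta^2u_t$. For \eqref{est2}, test the integrated equation $u_t-\di S=v^0+\int_0^t\ell$ with $\zeta^2u_t$, and use
\[
\mc E_t=S:\e(u_t)+\big(\DD^{-1}S+S-\DD\e(u)\big):\cc(\chi)\CC\e(u)\le S:\e(u_t)+C\mc E.
\]
In each case Young's inequality finishes the proof.
\end{proof}

\begin{corollary}\label{cor:int}
Let $E\subset\ol\Omega$ be compact, $d>0$ and $\dist(E,\Gamma_c)>4d$. If $\int_0^t\int_{E^{4d}\setminus E^{3d}}\mc E\le M$, then $\|\sup_{s\le t}W\|_{L^3(E)}\le C(E,d,M)$.
\end{corollary}
\begin{proof}
On $(0,t)$, estimate \eqref{est2} bounds the integrals of $\mc E$ and $|u_t|^2$ over $E^{3d}$. Next, \eqref{est3} bounds that of $|\e(u_t)|^2$ over $E^{2d}$, and Korn's inequality for a cut-off of $u_t$ bounds that of $|\nabla u_t|^2$ over $E^d$. Now apply \eqref{loc}.
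\end{proof}

\begin{lemma}[Minimum principle]\label{lem:min}
Let $E\subset\ol\Omega$ be compact, $d,\theta>0$ and $\dist(E,\Gamma_c)>6d$. There is $\theta'>0$ such that, for every control and every $t$,
\[
\chi(t)\ge\theta\text{ on }E^{6d}\setminus E^d\quad\Longrightarrow\quad\chi(t)\ge\theta'\text{ on }E.
\]
\end{lemma}
\begin{proof}
By \eqref{Eg}, \eqref{est1} and Corollary \ref{cor:int} for $E^{2d}$, the function $W^*:=\one_{E^{2d}}\sup_{s\le t}W$ is bounded in $L^3$. So $p:=(1+A)^{-1}(LW^*)$ satisfies $0\le p\le C_0$. Take a cut-off $\eta$ that is supported in $E^{2d}$ and equals $1$ near $E^d$, and put
\[
\psi(s):=\min\{\theta,\min\chi^0\}\,\eta\,e^{-(C_0+L)s-p},\qquad 0\le s\le t.
\]
The set $\{\psi>\chi\}$ lies over $E^d$. There $\psi_s+A\psi+F(\psi)\le(p-C_0-LW^*+LW)\psi\le0$. Lemma \ref{lem:comp} gives $\psi\le\chi$.
\end{proof}

\subsection{Unique continuation and Runge approximation}
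Here $\nabla$ and $\partial^\alpha$ are spatial derivatives and $\|\cdot\|$ is the norm of $L^2(\R^{n+1})$. The next estimate is of classical type. We prove it because the dependence on $\beta$ matters.

\begin{lemma}[Carleman estimate]\label{lem:carl}
Let $\kappa,k>0$ and $\beta\ge10k$. Let $\varphi\in C_c^\infty(\R^{n+1})$ satisfy
\[
|\nabla\varphi|\le2,\qquad\nabla^2\varphi\ge-kI,\qquad\nabla^2\varphi\nabla\varphi\cdot\nabla\varphi\ge\beta
\]
on an open set $N$, and let $N'\subset N$ be compact. There is $\tau_0$ such that, for $\tau\ge\tau_0$ and all $z,G_\alpha\in L^2$ supported in $N'$ with $\kappa z_t-\Delta z=\sum_{|\alpha|\le2}\partial^\alpha G_\alpha$,
\[
\|e^{\tau\varphi}z\|\le C_n(\tau/\beta)^{1/2}\sum_\alpha\|e^{\tau\varphi}G_\alpha\|.
\]
The constant $C_n$ depends only on $n$.
\end{lemma}
\begin{proof}
Constants in $O(\cdot)$ may depend on $\varphi,\kappa,k,N,N'$. Write $P:=e^{\tau\varphi}(\kappa\partial_t-\Delta)e^{-\tau\varphi}=P_1+P_2$, where
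\[
P_1=-\Delta-\tau^2|\nabla\varphi|^2-\kappa\tau\varphi_t,\qquad P_2=\kappa\partial_t+2\tau\nabla\varphi\cdot\nabla+\tau\Delta\varphi.
\]
For $y\in C_c^\infty(N)$, integration by parts gives
\[
2(P_1y,P_2y)=4\tau\int\nabla^2\varphi\nabla y\cdot\nabla y+4\tau^3\int(\nabla^2\varphi\nabla\varphi\cdot\nabla\varphi)y^2+O(\tau^2)\|y\|^2.
\]
For large $\tau$ we also have $\|\nabla y\|^2\le\|P_1y\|\|y\|+5\tau^2\|y\|^2$. As $4\beta-20k\ge2\beta$, we obtain $\|Py\|^2\ge\frac12\|P_1y\|^2+\beta\tau^3\|y\|^2$ for large $\tau$, and hence
\begin{equation}\label{carl0}
\|(\tau^2-\Delta)y\|\le\|P_1y\|+6\tau^2\|y\|\le8(\tau/\beta)^{1/2}\|Py\|.
\end{equation}

After enlarging $N'$ and mollifying, we may assume that $z$ and $G_\alpha$ are smooth. Let $Z=e^{\tau\varphi}z$ and $R=(\tau^2-\Delta)^{-1}$, so that $\|\partial^\alpha R\|\le\tau^{|\alpha|-2}$ for $|\alpha|\le2$. Choose $\zeta\in C_c^\infty(N)$ with $\zeta=1$ on $N'$ and put $y=\zeta RZ$. Then
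\[
(\tau^2-\Delta)y=Z-[\Delta,\zeta]RZ,\qquad Py=\zeta RPZ+\zeta R[P,\Delta]RZ+[P,\zeta]RZ.
\]
We have $[P,\Delta]=\sum_{|\alpha|\le2}O(\tau^{3-|\alpha|})\partial^\alpha$, and each of the three commutator terms has norm $O(\tau^{-1})\|Z\|$. Moving $e^{\tau\varphi}$ through the derivatives and using $|\nabla\varphi|\le2$ on $N'$ gives $\|RPZ\|\le C_n\sum\|e^{\tau\varphi}G_\alpha\|$ for large $\tau$. Insert this in \eqref{carl0} and absorb the error $O(\tau^{-1/2})\|Z\|$.
\end{proof}

\begin{theorem}[Unique continuation]\label{thm:ucp}
Let $\omega\subset\R^n$ be open and connected. Suppose that $w,\nabla w\in L^2_{\rm loc}(\omega\times(-\infty,T))$, that $w=0$ for $t<0$, and that
\[
w_t-\di\DD\e(w)=\di\Phi,\qquad|\Phi(x,t)|\le M\int_{-\infty}^t|\nabla w(x,s)|\,ds.
\]
If $w=0$ on $B\times(0,T)$ for some ball $B\subset\omega$, then $w=0$.
\end{theorem}
\begin{proof}
\step1{local result} Let $\Psi(x,t)=\Psi_0(x)-t$ with $\Psi_0$ smooth, and let $w=0$ on $\{\Psi>0\}$. We claim that $w$ vanishes near every point $p_0$ with $\Psi(p_0)=0$ and $\nabla\Psi(p_0)\ne0$. Note that also $\Phi=0$ on $\{\Psi>0\}$.

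Put $\psi(p):=\Psi(p)/|\nabla\Psi(p_0)|-|p-p_0|^2$ and $\gamma:=-\psi_t(p_0)/2>0$, and fix $k>|\nabla^2\psi(p_0)|$. For $\beta\ge10k$, to be chosen, let $\varphi=\psi+\beta\psi^2$ near $p_0$. At $p_0$ we have $|\nabla\varphi|=1$ and $\nabla^2\varphi=\nabla^2\psi+2\beta\nabla\varphi\otimes\nabla\varphi$. So on a small cylinder $N=B'\times I$ around $p_0$ the hypotheses of Lemma \ref{lem:carl} hold, $\varphi_t\le-\gamma$, and $\varphi\le-|p-p_0|^2/2$ where $\Psi\le0$. We shrink $B'$ until $\Psi>0$ on the bottom of $N$, so that $w=0$ below $N$.

Write $\|v\|_\tau:=\|e^{\tau\varphi}v\|_{L^2(N)}$. In $N$ we have $e^{\tau\varphi(x,t)}\le e^{-\tau\gamma(t-s)}e^{\tau\varphi(x,s)}$ for $s<t$. Young's convolution inequality gives
\begin{equation}\label{mem}
\|\Phi\|_\tau\le\frac M{\gamma\tau}\|\nabla w\|_\tau.
\end{equation}
Let $v=\eta w$, where $\eta\in C_c^\infty(N;[0,1])$ equals $1$ near $p_0$. Then
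\[
v_t-\mu\Delta v-(\lambda+\mu)\nabla\di v=\di(\eta\Phi)+g_0.
\]
For some $\delta>0$, both $g_0\in L^2(N)$ and $w-v$ vanish on $N\cap\{\varphi>-\delta\}$. Differentiation gives
\begin{align*}
(\partial_t-(\lambda+2\mu)\Delta)\di v&=\di\di(\eta\Phi)+\di g_0,\\
(\partial_t-\mu\Delta)\partial_jv&=(\lambda+\mu)\partial_j\nabla(\di v)+\partial_j\di(\eta\Phi)+\partial_jg_0.
\end{align*}
Two applications of Lemma \ref{lem:carl} yield $\|\nabla v\|_\tau\le C_*(\tau/\beta)(\|\Phi\|_\tau+\|g_0\|_\tau)$ for large $\tau$, where $C_*$ depends only on $n,\lambda,\mu$. By \eqref{mem},
\[
\|\nabla w\|_\tau\le\frac{C_*M}{\beta\gamma}\|\nabla w\|_\tau+O(\tau e^{-\delta\tau}).
\]
We choose $\beta\ge2C_*M/\gamma$ and let $\tau\to\infty$. Then $\nabla w=0$ near $p_0$, and $\Phi=0$ there by \eqref{mem}. The equation gives $w_t=0$. So $w$ is constant near $p_0$, and the constant is zero.

\step2{propagation} By a chain of balls, it suffices to treat concentric balls $B\subset B_R(0)\subset\omega$. For $0<T_0<T$, even $m\ge2$ and $0<s<R$, let $\Psi_s=T_0(1-|x|^m/s^m)-t$. The compact sets $D_s=\{\Psi_s\ge0,\,t\ge0\}$ increase with $s$ and miss $\supp w$ for small $s$. If there were a first $s$ for which $D_s$ met $\supp w$, then $w=0$ on $\{\Psi_s>0\}$, and a common point would have $x\ne0$. This contradicts Step 1. As $s,m,T_0$ vary, the sets $D_s$ cover $B_R(0)\times[0,T)$.
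\end{proof}

A \emph{channel} is a connected, relatively open set $\omega\subset\ol\Omega$ that meets $\Gamma_c$. For open $O\subset\ol Q$ we measure the strain outside $O$ by
\[
|v|_O:=\big\|\esssup_t\one_{Q\setminus O}|\e(v)|\big\|_{L^6(\Omega)}.
\]
This is a continuous seminorm on $H^1(0,T;V_6)$.

\begin{lemma}[Runge approximation]\label{lem:runge}
Let $\omega$ be a channel and $0<t_0<T$. Let $u^*$ solve \eqref{lin} with zero initial values and $\langle G,\phi\rangle=\int_\Omega(G_0\cdot\phi+G_1:\nabla\phi)$, where $G_0,G_1\in L^2(Q)$ vanish outside $\omega\times(t_0,T)$. There are $b_k\in C_c^\infty((\omega\cap\Gamma_c)\times(t_0,T);\R^n)$ such that the solutions $u_k$ of \eqref{lin} with traction $b_k$ and otherwise zero data satisfy
\[
\partial_t(u_k-u^*)\to0,\quad\nabla\partial_t(u_k-u^*)\to0\quad\text{in }L^2((\Omega\setminus\omega)\times(0,T)).
\]
Moreover, $|u_k-u^*|_O\to0$ for every open $O\supset\ol\omega\times[t_0,T]$.
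\end{lemma}
\begin{proof}
Let $\Lambda(v)=\int_Q(\Lambda_0\cdot v+\Lambda_1:\nabla v)$, where $\Lambda_0,\Lambda_1\in L^2(Q)$ vanish over $\omega$. Suppose that $\Lambda$ annihilates the velocities produced by all such tractions. By the Hahn--Banach theorem we must show $\Lambda(u_t^*)=0$. Solve the adjoint Volterra problem
\[
-\langle w_t,\phi\rangle+\int_\Omega\Big(\DD\e(w)+\int_t^Ta\,\CC\e(w)\,ds\Big):\e(\phi)=\int_\Omega(\Lambda_0\cdot\phi+\Lambda_1:\nabla\phi),\qquad w(T)=0,
\]
in $L^2(0,T;V_2)\cap H^1(0,T;V_2^-)$. Every solution of \eqref{lin} with zero initial values satisfies $\Lambda(u_t)=\int_0^T\langle G,w\rangle\,dt$. Hence $w$ has zero trace on $(\omega\cap\Gamma_c)\times(t_0,T)$.

Let $B$ be a small ball centred on $\omega\cap\Gamma_c$, and extend $w$ by zero to $B\setminus\Omega$. For $t>t_0$ the extension is $H^1$ in space, and by the weak formulation it solves the homogeneous equation in the connected set $(\omega\cap\Omega)\cup B$. Theorem \ref{thm:ucp}, with time reversed, gives $w=0$ in $\omega\times(t_0,T)$. So $\Lambda(u^*_t)=0$.

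Finally, $u_k-u^*=0$ for $t\le t_0$. The last claim follows from \eqref{loc}, with $\eta=0$ near $\ol\omega$ and $\eta=1$ outside a small neighbourhood of $\ol\omega$.
\end{proof}

\section{The control problem}
\subsection{Localized damage via boundary forces}\label{sec:local}
\begin{definition}
A \emph{crack history} is a compact set $K\subset\ol\Omega\times(0,T]$ whose slices $K_t=\{x:(x,t)\in K\}$ increase with $t$. It is \emph{attached} if every connected component of every $K_t$ meets $\ol\Gamma_c$.
\end{definition}

\begin{theorem}\label{thm:local}
Let $K$ be an attached crack history, $O\supset K$ open, $\ol b\in\mc B$ and $\delta>0$. There is a smooth $b$ with compact support in $O\cap(\Gamma_c\times(0,T))$ such that the state for $\ol b+b$ satisfies
\[
\chi\le\delta\quad\text{on }K,\qquad|u-\hat u|_O<\delta.
\]
Here $\hat u$ solves \eqref{lin} with $a=\cc(\chi)$, initial values $u^0,v^0$, traction $\ol b$ and volume force $\ell\one_{Q\setminus K}$.
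\end{theorem}
\begin{proof}
\step1{channels and pulses} If $(x,t)\in K$ and $E$ is the component of $x$ in $K_t$, then $E\times[t,T]\subset K$, and every connected open neighbourhood of $E$ is a channel. By compactness there are channels $\omega_j$ and times $0<t_1<\dots<t_m<t_{m+1}:=T$ with
\[
K\subset U:=\bigcup_{j=1}^m\omega_j\times(t_j,T],\qquad\ol U\subset O.
\]
Let $r>0$ be small, with $t_j+r^2<t_{j+1}$. Let $x_{ij}$ be the centres of the closed cubes of a grid of mesh $4r$ that lie in $\omega_j\cap\Omega$. Put $H_j:=\bigcup_i\ol B_r(x_{ij})$ and $Z_j:=H_j\times(t_j,t_j+r^2)$. As $n\ge2$, the set $\omega_j\setminus H_j$ is still a channel.

The shear field $V(y,s)=s^{-1/2}\exp(-(y_1+3)^2/(4\mu s))\,e_2$, extended by zero to $s\le0$, is smooth for $y_1>-3$ and solves $V_{ss}=\di\DD\e(V_s)$ there. With $\vartheta\in C_c^\infty(B_2)$ equal to $1$ near $\ol B_1$, define
\[
\Theta_j(x):=\sum_i\vartheta\Big(\frac{x-x_{ij}}r\Big),\qquad p_j(x,t):=r\sum_i(\vartheta V)\Big(\frac{x-x_{ij}}r,\frac{t-t_j}{r^2}\Big).
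\]
Then $|\e(p_j)|\le C$ for $t\le t_j+r^2$, and
\begin{equation}\label{pulse}
\int_{t_j}^{t_j+r^2}|\e(p_j)|^2\,dt\ge r^2/C\quad\text{on }H_j.
\end{equation}

\step2{frozen stiffness} Fix $a$, and let $u$ and $\hat u$ be defined by \eqref{lin} with this coefficient. Call a smooth $b$ with the required support \emph{good for $a$} if $|u-\hat u|_O<\delta$ and if for each $j$ there is a number $N_j$ with
\begin{equation}\label{good}
N_j>r^{-1}|Z_j|^{-1/2},\qquad\|\e(u)-N_j\e(p_j)\|_{L^2(Z_j)}<N_j\,r\,|Z_j|^{1/2}.
\end{equation}
The good controls form a convex set. We claim that this set is nonempty once $r$ is below a threshold independent of $a$.

Split $\ell\one_K$ into parts that vanish outside the sets $\omega_j\times(t_j,T)$. By Lemma \ref{lem:runge} there is a control with $|u-\hat u|_O<\delta$. We now modify it for $j=1,\dots,m$ in turn.

Let $z_j$ solve \eqref{lin} with zero initial values and right-hand side $\int_\Omega a\,\CC\e(p_j):\e(\phi)$. It vanishes for $t\le t_j$, so by \eqref{maxreg}
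\[
\|\e(z_j)\|_{L^2(Z_j)}\le r^2\|\e(\partial_tz_j)\|_{L^2(Z_j)}\le Cr^2|Z_j|^{1/2}<r|Z_j|^{1/2}.
\]
The field $p_j-z_j$ solves \eqref{lin} with a volume force that vanishes on $H_j$. By \eqref{cut}, Lemma \ref{lem:runge} applies to $u_j^*:=\Theta_j(p_j-z_j)$, the channel $\omega_j\setminus H_j$ and the time $t_j$. Also $|u_j^*|_O=0$.

If we add $N_ju_j^*$ to the current solution and take $N_j$ large, then the $j$-th condition \eqref{good} holds and $|u-\hat u|_O$ is unchanged. By Lemma \ref{lem:runge} both strict inequalities persist when $N_ju_j^*$ is replaced by a suitable boundary-driven solution. That solution vanishes for $t\le t_j$, so it does not affect $Z_1,\dots,Z_{j-1}$. The claim follows.

\step3{fixed point} By \eqref{est1} and $\int_Q|\chi_t|\le|\Omega|$, the damage fields of all states are bounded in $W^{1,1}(Q)\cap L^\infty(Q)$. Their closure $\mc K$ in $L^2(Q)$ is therefore compact. For fixed $b$, the set of $\tilde\chi\in\mc K$ such that $b$ is good for $\cc(\tilde\chi)$ is open in $\mc K$. Choose finitely many $b_i$ whose sets cover $\mc K$, and a subordinate partition of unity $\pi_i$. By convexity, $\sum_i\pi_i(\tilde\chi)b_i$ is good for $\cc(\tilde\chi)$.

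Let $\chi[b]$ be the damage field for $\ol b+b$. By Theorem \ref{thm:wp} and Brouwer's theorem, $b\mapsto\sum_i\pi_i(\chi[b])b_i$ has a fixed point in the convex hull of the $b_i$. Its state satisfies $|u-\hat u|_O<\delta$ and \eqref{good}.

\step4{smallness in the mean} The function $\gamma(s):=s\cc'(s)$ is increasing and positive on $(0,1]$. By \eqref{good} and \eqref{est1},
\[
\int_{Z_j}\gamma(\chi)|\e(p_j)|^2\le CN_j^{-2}\int_Qg+Cr^2|Z_j|\le Cr^2|Z_j|\le Cr^4.
\]
Since $\chi$ decreases, \eqref{pulse} gives $\int_{H_j}\gamma(\chi(t))\le Cr^2$ for $t\ge t_j+r^2$. Thus $\int_{H_j}\chi(t)^2\to0$ as $r\to0$, uniformly in these $t$. By Poincar\'e's inequality, the integral of $\chi(t)^2$ over the cubes is at most $C\int_{H_j}\chi(t)^2+Cr^2\int_\Omega|\nabla\chi(t)|^2$. The cubes exhaust $\omega_j$ in measure, so \eqref{est1} gives $\|\chi\|_{L^2(U)}\to0$ as $r\to0$.

\step5{uniform smallness} From $\chi_t+A\chi\le C$ we get $\chi(t)\le e^{-sA}\chi(t-s)+Cs$. The Neumann heat kernel is at most $Cs^{-n/2}e^{-|x-y|^2/(Cs)}$ for $s\le1$ \cite{Dav89}. There is $d>0$ with $(B_d(x)\cap\Omega)\times(t-d,t]\subset U$ for all $(x,t)\in K$. Averaging over $(s,2s)$, for small $s$, yields
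\[
\max_K\chi\le Cs^{-1-n/2}\|\chi\|_{L^1(U)}+Cs^{-n/2}e^{-d^2/(Cs)}+Cs.
\]
Choose first $s$ and then $r$ small.
\end{proof}

\begin{remark}\label{rem:reg}
Consider the planar model of \cite{FH15}, which contains $-\Delta\chi_t$, with constant isotropic viscosity and with $\cc$ constant on $(-\infty,0]$. For each $x$ the times with $\chi>0$ form an interval starting at $0$. Testing with $\chi^+$ therefore bounds $\sup_t\|\chi^+(t)\|_{H^1}$ and $\int_Q\chi^+\cc'(\chi)W$ independently of the control. With the continuous dependence proved in \cite{FH15}, Steps 1--4 apply for $\ol b=0$ and make $\|\chi^+\|_{L^2(U)}$ and $|u-\hat u|_O$ arbitrarily small. The same bound confines $\chi^+(T)$ to a compact subset of $L^2(\Omega)$, so this regularization by itself rules out approximate controllability.
\end{remark}

\subsection{Tracking of prescribed cracks}\label{sec:track}
A crack damages its surroundings through the term $\Delta\chi$, even without load. We describe this unavoidable damage by Perron's method.

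\begin{definition}
For a crack history $K$, let $\mc S_K$ be the set of all $\psi\in C(\ol Q)\cap H^1(Q)$ that vanish near $K$ and satisfy
\[
0\le\psi\le\chi^0,\qquad\psi_t\le0,\qquad\psi_t+A\psi+f'(\psi)\le0.
\]
The \emph{phase field of $K$} is the pointwise supremum $\chi^K:=\sup\mc S_K$.
\end{definition}
In other words, $\chi^K$ is the Perron solution of the unloaded damage law with the condition $\chi=0$ on $K$. It is lower semicontinuous, and it may jump when a crack nucleates.

\begin{lemma}\label{lem:perron}
(i) The zero set of $\chi^K$ is $K$.

(ii) If a state satisfies $\chi\le\delta$ on $K$ for some $\delta>0$, then $\chi\le\chi^K+2e^{LT}\delta$ on $\ol Q$.
\end{lemma}
\begin{proof}
\ad{i} Let $(x,t)\notin K$. Then $B_d(x)\times[0,t+2d]$ misses $K$ for some $d>0$. Take $\eta\in C^\infty(\ol\Omega;[0,1])$ with support in $B_d(x)$, $\eta(x)=1$ and $\nabla\eta\cdot\nu=0$, and let $\alpha\in(0,1)$ be a regular value of $\eta$. For $\phi:=((\eta-\alpha)^+)^2$ we have $A\phi=-2((\eta-\alpha)\Delta\eta+|\nabla\eta|^2)\one_{\{\eta>\alpha\}}$. This is nonpositive near $\{\eta=\alpha\}$, so $A\phi\le M\phi$ for some $M>0$. The function $(y,s)\mapsto(\min\chi^0)\,(1-s/(t+d))^+e^{-(M+L)s}\phi(y)$ belongs to $\mc S_K$ and is positive at $(x,t)$.

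\ad{ii} By continuity, Kato's inequality and $f'(0)\le0$, we have $(\chi-2\delta e^{Lt})^+\in\mc S_K$.
\end{proof}

\begin{theorem}\label{thm:track}
Let $n\in\{2,3\}$ and let $K$ be a crack history. Assume $u^0=v^0=0$ and $\ell=0$ outside $K$. The following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is attached.
\item[(ii)] For every $\delta>0$ and every $\varphi\in C(\ol Q)$ with $\varphi\le\chi^K$, some control $b\in\mc B$ gives
\[
\varphi-\delta\le\chi\le\chi^K+\delta\quad\text{on }\ol Q.
\]
\end{enumerate}
In this case one can take $b\in C_c^\infty(\Gamma_c\times(0,T);\R^n)$, and $\chi^K$ is a uniform limit of controlled damage fields on every compact set on which it is continuous.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By compactness there are finitely many $\psi_i\in\mc S_K$ with $\max_i\psi_i\ge\varphi-\delta/2$. They all vanish on an open set $O\supset K$. Apply Theorem \ref{thm:local} with $\ol b=0$ and accuracy $\delta_1$. Then $\hat u=0$, so $W^*:=\esssup_t\one_{Q\setminus O}W$ satisfies $\|W^*\|_{L^3}\le C\delta_1^2$. Since $\cc'(0)=0$, we have $\cc'(\psi_i)W\le LW^*$ a.e.\ in $Q$. Lemma \ref{lem:comp} with $h=(1+A)^{-1}(LW^*)$ and \eqref{pot} give $\chi\ge\psi_i-C\delta_1^2$. Together with Lemma \ref{lem:perron}(ii) this proves (ii) for small $\delta_1$. On a compact set where $\chi^K$ is continuous, some finite maximum $\varphi$ of elements of $\mc S_K$ is within $\delta$ of $\chi^K$. This gives the last claim.

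(ii)$\Rightarrow$(i). Suppose that a component of $K_t$ misses $\ol\Gamma_c$. A component of a compact set is the intersection of the open and closed subsets containing it. So there is a nonempty $E$, open and closed in $K_t$, that misses $\ol\Gamma_c$. For small $d$ we have $\dist(E,\Gamma_c)>6d$, and the closure of $E^{6d}\setminus E^d$ misses $K_t$. By Lemma \ref{lem:perron}(i), a finite maximum $\varphi$ of elements of $\mc S_K$ satisfies $\varphi(t)\ge2\theta>0$ on this shell. Take $\theta'$ from Lemma \ref{lem:min} and $\delta<\min\{\theta,\theta'\}$. Then (ii) gives $\theta'\le\chi(t)\le\delta$ on $E$, a contradiction.
\end{proof}

The volume force inside $K$ is arbitrary. So the theorem also shows that a given load can be screened from the rest of the body, by giving up an attached region that contains it.

\subsection{Approximate controllability in three dimensions}\label{sec:3d}
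Let $\mc R$ be the closure in $L^2(\Omega)$ of the set of final profiles $\chi(T)$ of all states.

\begin{lemma}[Needles]\label{lem:needle}
Let $n=3$ and $t_0\ge0$. Let $K\subset\{t>t_0\}$ be a crack history, $O\supset K$ open and $\delta>0$. There are an open set $N\subset\ol\Omega$, a function $h_0\in\mc P$ with $h_0\ge1$ a.e.\ on $N$ and $\|h_0\|_{H^1}\le\delta$, and an attached crack history $K'$ with
\[
K\subset K'\subset O':=O\cup(N\times(t_0,T]).
\]
\end{lemma}
\begin{proof}
Cover $K$ by finitely many cylinders $E_i\times[s_i,T]\subset O$, with $E_i$ compact and connected and $s_i>t_0$. Join $E_i$ to $\Gamma_c$ by a rectifiable curve $\gamma_i\subset\ol\Omega$, and put $K'=\bigcup_i(E_i\cup\gamma_i)\times[s_i,T]$. A compact set of finite length in $\R^3$ has zero $H^1$-capacity. So if $N$ is a small neighbourhood of $\bigcup_i\gamma_i$, the minimizer $h_0$ of $\|h\|_{H^1}$ subject to $h\ge1$ on $N$ has norm at most $\delta$. Its variational inequality gives $h_0\in\mc P$.
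\end{proof}

\begin{theorem}\label{thm:3d}
Let $n=3$.
\begin{enumerate}
\item[(i)] If $\chi_1\in\mc R$ and $\chi_T$ is measurable with $0\le\chi_T\le\chi_1$, then $\chi_T\in\mc R$.
\item[(ii)] Let $K$ be any crack history, attached or not. If $u^0=v^0=0$ and $\ell=0$ outside $K$, then $\chi^K$ is a limit of controlled damage fields in $L^2(Q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
All functions in question take values in $[0,1]$, so it is enough to approximate in $L^1$.

\ad{i} We may assume $\chi_1=\ol\chi(T)$, where $\ol\chi$ belongs to a control $\ol b$. Fix $\gamma>0$. Choose a strictly positive $m\in C^\infty(\ol\Omega)$ and $\phi_1,\phi_2\in C_c^\infty(\Omega)$ with $0\le\phi_1\le\ol\chi(T)$, $0\le\phi_2\le1$ and
\[
\|e^{-m}\ol\chi(T)-\chi_T\|_{L^1}+\|\ol\chi(T)-\phi_1\|_{L^1}+\|1-\phi_2\|_{L^1}\le\gamma.
\]
We use small parameters $\tau$, $r$ and $\delta<\tau$. Constants $C$ depend on none of them, and $C_\tau$ may depend on $\tau$.

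\step1{a lattice of small holes} Let $\mc G\ge0$ be periodic with $-\Delta\mc G=\sum_{z\in\mathbb Z^3}\delta_z-1$, and put
\[
q(x):=r^2\mc G(x/r),\qquad M:=m/\tau,\qquad w:=(1-Mq)^+,\qquad t_0:=T-\tau.
\]
Then $\|q\|_{W^{1,1}(\Omega)}\le Cr$, and $w$ is Lipschitz and vanishes near $r\mathbb Z^3$. As $\Delta q=1$ off the lattice, every smooth $\Phi$ satisfies
\[
\Delta(\Phi w)+M\Phi w=\Delta\Phi-2\nabla(M\Phi)\cdot\nabla q-\big(\Delta(M\Phi)+M^2\Phi\big)q\quad\text{on }\{w>0\}.
\]
For $\Phi_1:=\phi_1e^{-M(t-t_0)}$, $\Phi_2:=\phi_2e^{-M(T-t)}$ and $t_0\le t\le T$, this gives
\begin{equation}\label{strange}
|\Delta(\Phi_iw)+M\Phi_iw|\le C+C_\tau(q+|\nabla q|)\quad\text{on }\{w>0\}.
\end{equation}
Apply Lemma \ref{lem:needle} to $K=\{w=0\}\times[t_0+\delta,T]$ and $O=\{w<\delta\}\times(t_0,T]$. Then apply Theorem \ref{thm:local} to $K'$, $O'$, $\ol b$ and $\delta$. The resulting state has $\chi=\ol\chi$ up to time $t_0$, and $\chi\le\delta$ on $K$. By \eqref{maxreg} for $\hat u$, the function $W^*:=\esssup_t\one_{Q\setminus O'}W$ satisfies $\|W^*\|_{L^3}\le C$.

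\step2{lower bound} Let $\psi:=\Phi_1w-\delta-(t-t_0)/\sqrt\tau$. Then $\psi\le1$, $\psi_t\le0$ and $\psi(t_0)\le\chi(t_0)$. On $\{\psi>h_0\}$ we have $w>\delta$ and $h_0<1$, so up to a null set we are outside $O'$. For small $\tau$, \eqref{strange} gives on this set
\[
\psi_t+A\psi+F(\psi)\le\rho:=C_\tau(q+|\nabla q|)\one_{\{w>0\}}+\big(LW^*-\tfrac1{2\sqrt\tau}\big)^+.
\]
Here $\rho\in L^2(\Omega)$ and $\|\rho\|_{L^1}\le C_\tau r+C\sqrt\tau$. Lemma \ref{lem:comp} with $h=h_0+(1+A)^{-1}\rho$ yields $\chi(T)\ge\phi_1e^{-m}w-\delta-\sqrt\tau-Ch$. By \eqref{pot},
\begin{equation}\label{lower}
\int_\Omega(\chi_T-\chi(T))^+\le\gamma+C\sqrt\tau+C_\tau(r+\delta).
\end{equation}

\step3{upper bound} The function $y:=(\chi-2\delta)^+$ satisfies $y_t+Ay\le C$, and it vanishes near $\{w=0\}$ for $t\ge t_0+\delta$. Testing with $\Phi_2w$ and using \eqref{strange}, we find for these times
\[
\frac d{dt}\int_\Omega y\,\Phi_2w\le C+\int_{\{w>0\}}y\,\big(M\Phi_2w+\Delta(\Phi_2w)\big)\le C+C_\tau r.
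\]
Since $y(t_0+\delta)\le\ol\chi(t_0)$ and $\Phi_2(t_0+\delta)\le e^{-m}+C_\tau\delta$, integration gives
\begin{equation}\label{upper}
\int_\Omega(\chi(T)-\chi_T)\le\gamma+\|\ol\chi(t_0)-\ol\chi(T)\|_{L^1}+C\tau+C_\tau(r+\delta).
\end{equation}
Add \eqref{upper} to twice \eqref{lower}, and choose first $\tau$ and then $r,\delta$ small. We obtain $\|\chi(T)-\chi_T\|_{L^1}\le4\gamma$.

\ad{ii} By Lindel\"of's theorem, $\chi^K$ is the supremum of countably many elements of $\mc S_K$. So it is close in $L^1(Q)$ to a finite maximum of elements $\psi_i$, which all vanish on an open set $O\supset K$. Apply Lemma \ref{lem:needle} with $t_0=0$, and Theorem \ref{thm:local} to $K'$ and $O'$ with $\ol b=0$. With $W^*$ as above we now have $\|W^*\|_{L^3}\le C\delta^2$. Lemma \ref{lem:comp} with $h=h_0+(1+A)^{-1}(LW^*)$ gives $\chi\ge\max_i\psi_i-Ch$, and $\|h\|_{L^1}\to0$ as $\delta\to0$. Lemma \ref{lem:perron}(ii) gives the upper bound.
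\end{proof}

\subsection{Failure of approximate controllability in two dimensions}\label{sec:2d}
\begin{theorem}\label{thm:2d}
Let $n=2$ and $\chi_T\in\mc R$. If $\chi_T\ge3\theta>0$ a.e.\ in an open set $\omega\subset\Omega$, then $\chi_T\in H^1_{\rm loc}(\omega)$.
\end{theorem}
\begin{proof}
Let $(u_k,\chi_k)$ be states with $\chi_k(T)\to\chi_T$ in $L^2$. We mostly omit $k$, and no constant depends on it. The sets $Z:=\{x\in\omega:\chi(x,T)<2\theta\}$ satisfy $|Z|\to0$. Fix a disc $B$ and $r_0<\min\{1,\sqrt T\}$ such that the closed $7r_0$-neighbourhood of $B$ lies in $\omega$. Put
\[
r_j:=2^{-j}r_0,\qquad t_0:=0,\qquad t_j:=T-r_j^2\ \ (j\ge1),\qquad I_j:=(t_j,t_{j+1}),
\]
so that $|I_j|\le Cr_j^2$. With a constant $\kappa\in(0,1)$ specified in Step 1, let
\[
Y:=\{x\in\ol B:|Z\cap B_r(x)|\le\kappa^2r^2/10\text{ for all }r>0\},\qquad\rho:=\dist(\cdot,Y).
\]
The set $Y$ is closed, and $|B\setminus Y|\to0$ by the Hardy--Littlewood maximal inequality. We take $k$ so large that $Y\neq\emptyset$.

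\step1{cut-off functions that avoid the cracks} We construct Lipschitz functions $0\le\zeta_j\le1$ with
\begin{equation}\label{fence}
\zeta_j=1\text{ on }\{\rho\le4r_j\},\quad\zeta_j=0\text{ on }\{\rho\ge5r_j\},\quad|\nabla\zeta_j|\le Cr_j^{-1}\one_{\{\chi(t_{j+1})\ge\theta\}}\ \text{ a.e.}
\end{equation}
Let $\rho(y)\le4r_j$. By \eqref{est1} there is $s\in(t_{j+1},T)$ with $\int_{B_{r_j}(y)}|\nabla\chi(s)|^2\le C_1$, where $C_1$ depends only on the data. For a.e.\ $r<r_j$, the squared oscillation of $\chi(s)$ on $\partial B_r(y)$ is at most $2\pi r\int_{\partial B_r(y)}|\nabla\chi(s)|^2$. So the radii for which the oscillation exceeds $\theta$ have $dr/r$-measure at most $2\pi C_1/\theta^2$.

Set $\kappa:=\exp(-1-2\pi C_1/\theta^2)$. Then the radii in $(\kappa r_j,r_j)$ with oscillation at most $\theta$ have Lebesgue measure at least $\kappa r_j$. Those with $\partial B_r(y)\subset Z$ have measure at most $\kappa r_j/2$, because $|Z\cap B_{r_j}(y)|\le25\kappa^2r_j^2/10$. This leaves a set $\Lambda\subset(\kappa r_j,r_j)$ with $|\Lambda|\ge\kappa r_j/2$ on whose circles $\chi(t_{j+1})\ge\chi(s)\ge\theta$.

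The function $x\mapsto|\Lambda\cap(|x-y|,\infty)|/|\Lambda|$ equals $1$ on $B_{\kappa r_j}(y)$, vanishes outside $B_{r_j}(y)$ and obeys the gradient bound in \eqref{fence}. Cover $\{\rho\le4r_j\}$ by finitely many of the discs $B_{\kappa r_j}(y)$, and let $\zeta_j$ be the maximum of the corresponding functions. Note that $\zeta_{j+1}\le\zeta_j$.

\step2{strain estimates} Call a nonnegative sequence $(a_j)$ \emph{small} if $a_j\le Cr_j+a_j'$ with $a_j'\ge0$ and $\sum_ja_j'\le C|B\setminus Y|$. In that case $(\sum_{i\le j}3^{i-j}a_i)_j$ is small too. Let $D_j:=\{r_j<\rho<6r_j\}$. Each point lies in at most three of these sets, they miss $Y$, and $|D_j\setminus B|\le Cr_j$. Hence $(|D_j|)$ is small, and so is
\[
a_j:=r_j^2+\sum_{i\le j}4^{i-j}|D_i|.
\]
By \eqref{est1},
\begin{equation}\label{layer}
\int_{I_j}\int_{\{2r_j\le\rho\le5r_j\}}\big(|\nabla\chi|^2+g\big)\le C|D_j|.
\end{equation}
With \eqref{fence} and \eqref{Eg} this gives $\int_{I_j}\int_\Omega|\nabla\zeta_j|^2\mc E\le Cr_j^{-2}|D_j|+C\int_{D_j}g^*$, and $\|g^*\|_{L^1}\le C$. We apply \eqref{est2} with $\zeta_i$ on $I_i$ for $i\le j$. Since the $\zeta_i$ decrease, Gronwall's lemma yields
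\begin{equation}\label{saw}
\sup_{t\le t_{j+1}}\int_{\{\rho\le4r_j\}}\mc E(t)+\int_0^{t_{j+1}}\!\!\int_{\{\rho\le4r_j\}}|u_t|^2\le Cr_j^{-2}a_j.
\end{equation}
Then \eqref{est3} gives $\int_0^{t_{j+1}}\int_{\{\rho\le3r_j\}}|\e(u_t)|^2\le Cr_j^{-4}a_j$. For $e_j:=|\e(u^0)|+\int_0^{t_{j+1}}|\e(u_t)|\,dt$, the Cauchy--Schwarz inequality on each $I_i$ now shows
\[
r_j^2\int_{\{\rho\le3r_j\}}e_j^2\le C\Big(\sum_{i\le j}2^{i-j}a_i^{1/2}\Big)^2\le C\sum_{i\le j}3^{i-j}a_i.
\]
By \eqref{xi} we have $\xi+|F(\chi)|\le\xi^0+C+Ce_j^2$ on $I_j$. So the sequence $\int_{I_j}\int_{\{\rho\le3r_j\}}(\xi+|F(\chi)|)$ is small.

\step3{little damage occurs near the final time} On $I_j$, test \eqref{dam} with the cut-off $\min\{1,(3-\rho/r_j)^+\}$. By \eqref{layer} the gradient term is at most $C|D_j|$. By Step 2, the sequence $\int_Y(\chi(t_j)-\chi(t_{j+1}))$ is therefore small. Summation over $j\ge J$ gives
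\begin{equation}\label{tail}
\limsup_{k\to\infty}\|\chi_k(t_J)-\chi_T\|_{L^1(B)}\le Cr_J.
\end{equation}

\step4{conclusion} Fix $J$. For large $k$ we have $\rho\le r_J$ on $B$, so \eqref{saw} gives $\int_0^{t_J}\int_B\mc E\le C\sum_ja_j\le C$. Let $\eta\in C_c^\infty(B)$. By Corollary \ref{cor:int}, $\eta F(\chi)$ is bounded in $L^2(\Omega\times(0,t_J))$. Testing \eqref{dam} with $\eta^2\chi_t$ and using \eqref{est1}, we get
\[
\int_\Omega\eta^2|\nabla\chi_k(t_J)|^2\le C_\eta\quad\text{for all large }k,
\]
with $C_\eta$ independent of $J$. By \eqref{tail} and a diagonal argument, $\chi_T\in H^1_{\rm loc}(B)$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $n\in\{2,3\}$, $u^0=v^0=0$ and $\ell=0$. Let $\chi^0$ be stable, that is, $-\Delta\chi^0+f'(\chi^0)\le0$. Then, for every $T>0$ and every $\Gamma_c$,
\[
\mc R=\{\chi_T\in L^2(\Omega):0\le\chi_T\le\chi^0\}\quad\text{if and only if}\quad n=3.
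\]
\end{corollary}
\begin{proof}
The inclusion $\subset$ always holds, and $(0,\chi^0)$ is the state for $b=0$. For $n=3$ apply Theorem \ref{thm:3d}(i). For $n=2$ and a disc $B\Subset\Omega$, Theorem \ref{thm:2d} shows that $\chi^0(1-\frac12\one_B)\notin\mc R$.
\end{proof}

\begin{remark}
(i) An undamaged body is stable for both Ambrosio--Tortorelli models. Since $\mc R$ is closed, the obstruction in the plane also excludes some smooth targets.

(ii) Take the tracking functional $\frac12\|\chi(T)-\chi_T\|_{L^2}^2+\frac{\lambda_\Sigma}2\|b\|_{L^2}^2$ of \cite{FH18}, with $\chi_T\in L^2(\Omega)$, for system \eqref{sys}. As $\lambda_\Sigma\downarrow0$, its infimum over $\mc B$ tends to $\frac12\dist(\chi_T,\mc R)^2$. In the setting of Corollary \ref{cor:main} with $n=3$, this limit equals $\frac12\|\chi_T-\min\{\chi_T^+,\chi^0\}\|_{L^2}^2$.

(iii) We give no bound on the size of the controls. The strains inside the sacrificed region are large, and the results are statements about the small-strain model \eqref{sys}.
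\end{remark}

\end{document}
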